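# Bose glass at finite temperature in a two-dimensional quasiperiodic potential: a proof in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider hard-disk bosons in continuous space in the eightfold quasiperiodic potential, where simulations indicate a Bose glass at finite temperature. We prove that this phase exists in the thermodynamic limit when the depth $V_0$ is large. The one-body density matrix decays exponentially, the superfluid fraction vanishes, and the compressibility has a positive lower bound independent of temperature and interaction strength. In recoil units, the result covers chemical potentials $\mu$ from order $\sqrt{V_0}$ up to any fixed fraction of $V_0$. At fixed interaction it covers temperatures from $\exp(-cV_0/\sqrt\mu)$ up to order $\mu/\ln V_0$. The absence of superfluidity is also proved in an arbitrary trap.

***Introduction.*** A Bose glass (BG) is compressible but not superfluid [1]. Optical quasicrystals can host it without randomness. Localization and the BG have been observed in the eightfold optical lattice [2,3], most recently with single-site resolution [4].

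The theoretical evidence in continuous space is numerical. Gautier, Yao and Sanchez-Palencia studied the ground state [5]. Ciardi, Macrì and Cinti [6] simulated up to 500 trapped hard disks at finite temperature. They found a BG up to about $0.4$ of the ideal-gas critical temperature, and noted that a fixed particle number does not define a thermodynamic phase. Zhu, Yao and Sanchez-Palencia [7] then obtained phase diagrams of the untrapped gas by finite-size analysis at $V_0=2.5E_r$.

Exponential decay of correlations has been proved for lattice bosons in Mott or high-temperature regimes [8,9], for the disordered Tonks–Girardeau gas [10], and for continuum gases with $\mu$ below the one-particle spectrum [11]. These results do not apply to the present gas, whose wells may each hold many particles.

In this letter we prove the existence of the finite-temperature BG for the Hamiltonian of Ref. [6] in a deep lattice, with no tight-binding or mean-field approximation. World lines rarely reach the barriers between the deep wells, and we bound the probability that they do so in many places at once. An average over the local environments of the wells then gives the compressibility. To our knowledge this is the first proof of the phase in this model.

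***Model.*** We set $\hbar^2/2m=k_{lat}=k_B=1$, so that $E_r=1$. The Hamiltonian is

$$
H=\sum_i\left[-\nabla_i^2+V(\mathbf r_i)+U(\mathbf r_i)\right],\qquad V(\mathbf r)=V_0\sum_{j=1}^4\cos^2(\mathbf k_j\cdot\mathbf r),\tag{1}
$$

with $\mathbf k_j=(1,0),\ (0,1),\ (1,\pm1)/\sqrt2$. Wave functions are symmetric and vanish when two particles are within distance $a$. We write $\ell=\ln(1/a)$, which is about $2\pi/\tilde g$ in the notation of Ref. [6].

We use the grand canonical ensemble, with $K=H-\mu N$, $Z=\mathrm{Tr}\,e^{-\beta K}$ and $\beta=1/T$, in two geometries.

- *Trap:* a square of side $L$ with Dirichlet walls and any bounded $U\ge0$, for instance a harmonic potential.
- *Torus:* $U=0$, and $V$ is taken from $[0,L)^2$. Here $L/\pi$ is an integer and $L/(\pi\sqrt2)$ is within $1/V_0$ of an integer. There are infinitely many such periodic approximants.

A *cell* is a square $\pi(z+[0,1]^2)$, $z\in\mathbb Z^2$.

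***Estimators and main result.*** The Feynman–Kac formula represents the Gibbs state by a probability measure $\mathbb P$ on world lines $\mathbf r_i(t)$, $0\le t\le\beta$, which join into closed loops [12]. Let $\mathbf W$ be their total winding number on the torus and $\mathcal A$ their total signed area in the trap. With $\rho$ the density, the superfluid estimators and the compressibility are

$$
\rho_s=\frac T4\langle|\mathbf W|^2\rangle,\qquad n_s=\frac{2T\langle\mathcal A^2\rangle}{\int\rho\,|\mathbf r|^2},\qquad \kappa=\frac{\beta\,\mathrm{Var}N}{L^2}.
$$

The second is the area estimator of Ref. [6]; in equilibrium $\langle\mathcal A\rangle=0$. We denote by $b(f)$ the annihilation operator of an orbital $f$.

**Theorem.** *Fix $0<\delta<1$. There are $c,C>0$, depending only on $\delta$, with the following property. Let*

$$
V_0\ge C,\qquad 0<a\le\sqrt\delta/4,\qquad C\sqrt{V_0}\le\mu\le(1-\delta)V_0.\tag{2}
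$$

*Put $R=\sqrt{V_0/\mu}$ and $S=V_0/\sqrt\mu$, and suppose that $L\ge CR$ and*

$$
T_-:=\ell\,e^{-cS}\ \le\ T\ \le\ T_+:=\frac{c\,\mu}{\ln(\ell V_0)}.\tag{3}
$$

*Let $\xi=C\max\{V_0^{-1/2},RT/\mu\}$.*

*(i) In both geometries, if $f,g$ are normalized and supported in cells at distance $r\ge CR$, then*
$$|\langle b^\dagger(f)b(g)\rangle|\le Ca^{-2}e^{-r/\xi}.$$

*(ii) On the torus, $\rho_s\le Ca^{-2}Le^{-L/\xi}$. In the trap, $n_s\le Ca^{-4}R^2L^2/\langle N\rangle^2$ whenever $\langle N\rangle\ge2$.*

*(iii) On the torus, $\liminf_{L\to\infty}\kappa\ge c/(RV_0)$.*

Thus $\rho_s\to0$, and $n_s=O(1/\langle N\rangle)$ when $\langle N\rangle$ grows like $L^2$. By (i) and the Schur test, the largest eigenvalue of the one-body density matrix is bounded uniformly in $L$. The window (3) is nonempty once $V_0$ exceeds a constant times $(1+\ln\ell)^2$, so very weak interactions are included.

Below $T_-$ we obtain bounds in place of exact vanishing.

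**Corollary.** *Assume (2) and consider the torus with $L\ge CR$.*

*(a) For all $0<T\le c\mu/S$, one has $\rho_s\le\ell e^{-cS}$.*

*(b) Let $\ell e^{-cS}\le h\le1$, with $[\mu-h,\mu+h]$ inside the range (2). The ground-state density $n_0$ satisfies*
$$\liminf_{L\to\infty}\,[n_0(\mu+h)-n_0(\mu-h)]\ge ch/(RV_0).$$

In the proofs, $c$ and $C$ depend only on $\delta$ and may change from line to line. The constants in (2) and (3) are chosen last. The supplemental material (SM) contains the supporting lemmas.

***Islands and barriers.*** In a coordinate $x$ centred on cell $z$, the potential is $V_0F(x,\theta_z)$, where

$$
F(x,\theta)=\sin^2x_1+\sin^2x_2+\sin^2\!\Big(\tfrac{x_1+x_2}{\sqrt2}+\theta_1\Big)+\sin^2\!\Big(\tfrac{x_1-x_2}{\sqrt2}+\theta_2\Big),
$$

$$
\theta_z=\tfrac{\pi}{\sqrt2}\,(z_1+z_2+1,\ z_1-z_2)+\big(\tfrac\pi2,\tfrac\pi2\big)\pmod\pi .
$$

This labelling by local environment is the configuration-space description of Gottlob and Schneider [13]. By Weyl's criterion the $\theta_z$ are equidistributed. Put $|\theta|=\max_i\mathrm{dist}(\theta_i,\pi\mathbb Z)$. We show in the SM that, for $x$ in the cell and $z\ne z'$,

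$$
F(x,\theta)\ge\frac{2|\theta|^2}{\pi^2},\qquad F\big(x,(\tfrac\pi2,\tfrac\pi2)\big)\ge1,\qquad |\theta_z-\theta_{z'}|\ge\frac{\pi}{8|z-z'|_\infty}.\tag{4}
$$

Call a cell *deep* if $|\theta_z|\le r_0:=\pi/R$. In every other cell $V\ge2\mu$. Distinct deep cells satisfy $|z-z'|_\infty\ge R/24$. On the torus this also holds across the seam, where $\theta$ has a mismatch of at most $2\pi/V_0\le r_0$.

Let $k$ be the largest integer with $2k+1\le\max(1,R/24)$. The squares of $(2k+1)^2$ cells centred on deep cells have disjoint interiors. From each square remove a closed outer *frame* of width $a$, and call the remainder an *island* $\Omega_z$. Let $P$ be the complement of all islands.

Set
$$\Delta=\delta\mu/4,\qquad w=(V-\mu-2\Delta)_+,$$
and let $d$ be the Agmon distance [14], with length element $\sqrt w\,|d\mathbf r|$. Since $\mu+2\Delta\le\min\{3\mu/2,(1-\delta/2)V_0\}$, the set $\{w=0\}$ lies in deep cells. Within $\sqrt\delta/2$ of any cell boundary, $V\ge(1-\delta/4)V_0$, so $w\ge\delta V_0/4$.

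A curve from $\{w=0\}$ to $P$ crosses $k+1$ concentric bands of this kind, each of width at least $\sqrt\delta/4$. Hence

$$
d(\{w=0\},P)\ge4\sigma,\qquad \sigma:=(k+1)\,\delta\sqrt{V_0}/32,\tag{5}
$$

and $cS\le\sigma\le CS$. Counting the boundaries crossed also gives $d(x,y)\ge c\sqrt{V_0}\,(|x-y|-C)$.

The large parameter of the proof is $s=\min(\sigma,\beta\Delta)$. For any prescribed $C'$, the constants in (2) and (3) can be chosen so that

$$
\Theta:=(1+\beta)\,\ell V_0\le e^{s/C'}.\tag{6}
$$

If $s=\sigma$, this follows from $\Theta\le2V_0^2e^{cS}$ and $S\ge\sqrt{V_0}$. If $s=\beta\Delta$, it follows from $\beta\le s$ and $T\le T_+$. Fixed powers of $\Theta$ can therefore be absorbed into $e^{-cs}$.

Tile space by closed square *blocks* $B$ of side between $R$ and $2R$. A block is *hit* if some world line meets $P_B=P\cap B$.

We also need open lines. For $f,g\ge0$ as in (i), inserting $O=b^\dagger(f)b(g)$ in the trace gives a positive measure of total mass $\langle O\rangle$. Its configurations contain one open line joining the two supports. A cell holds at most $Ca^{-2}$ disks, so $\|O\|\le Ca^{-2}$ on the hard-core space. Let $\mathbb Q$ denote either this measure, with $C_{\mathbb Q}=Ca^{-2}$, or $\mathbb P$, with $O=1$ and $C_{\mathbb Q}=1$.

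**Proposition.** *Under (2) and (3), every finite set $\mathcal B$ of blocks satisfies*
$$\mathbb Q(\text{all blocks of }\mathcal B\text{ are hit})\le C_{\mathbb Q}\,e^{-cs|\mathcal B|}.$$

This Peierls-type bound is proved in the SM.

***Global superfluidity.*** Islands have diameter at most $CR$, and a line can pass from one to another only through $P$. Suppose that a loop or open line passes through a given cell and reaches distance $r\ge CR$. Then there is a chain of $n\ge cr/R$ distinct hit blocks, the first within $CR$ of the cell and each within $CR$ of the previous one. There are at most $C^n$ such chains, so the Proposition gives

$$
\mathbb Q(\text{some line through the cell reaches distance }r)\le C_{\mathbb Q}\,e^{-csr/R}.\tag{7}
$$

Since $R/s\le C\max\{V_0^{-1/2},RT/\mu\}$, this proves (i) for $f,g\ge0$. The general case follows because the density matrix has a nonnegative kernel.

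A winding loop reaches distance $L/2$, so $\mathbb P(\mathbf W\ne0)\le CL^2e^{-csL/R}$. Apply Lemma 1 of the SM with a constant field of magnitude $a\sqrt T/L$ along either axis. Since $N\le CL^2/a^2$, it gives
$$\langle e^{\pm a\sqrt T\,W_j}\rangle\le C,\qquad\text{hence}\qquad T^2\langle|\mathbf W|^4\rangle\le Ca^{-4}.$$
By Cauchy–Schwarz, $\rho_s\le Ca^{-2}\,\mathbb P(\mathbf W\ne0)^{1/2}$. This is the first bound in (ii). The area estimator is treated in the SM.

***Compressibility.*** Consider the islands whose frames lie inside $[0,L)^2$. A frame is contained in $P$ and meets at most $C$ blocks. It is therefore untouched with probability at least $1-Ce^{-cs}\ge1/2$.

Condition on the set of untouched frames and on all loops outside the corresponding islands. Loops on opposite sides of a frame cannot interact. The enclosed islands are then independent grand canonical systems with Dirichlet walls.

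Let $\Xi(\theta)$ and $\mathcal V(\theta)$ be the partition function and number variance of one island with potential $V_0F(\cdot,\theta)$. Both are continuous in $\theta$. The law of total variance gives $\mathrm{Var}N\ge\frac12\sum_z\mathcal V(\theta_z)$, and equidistribution gives

$$
\liminf_{L\to\infty}\kappa\ge\frac1{2\pi^4}\int_{|\theta|\le r_0}\beta\,\mathcal V(\theta)\,d\theta.\tag{8}
$$

We integrate along the segments
$$\theta=(\tau,\tau-u),\qquad 0\le\tau\le\tau_*=\min(r_0,\pi/2),\qquad 0\le u\le\delta/(4R),$$
which lie in $\{|\theta|\le r_0\}$. Let $p=1/\Xi$ be the probability that the island is empty, and $\bar n$ its mean occupation.

The empty state alone contributes $p\bar n^2$ to the variance, and $\bar n\ge1-p$. So $\mathcal V\ge p(1-p)\bar n$. Also $|\partial_\tau F|\le2$ implies $|\partial_\tau p|\le2\beta V_0\,p\bar n$. Together these give

$$
\big|\partial_\tau(1-p)^2\big|\le4V_0\,\beta\mathcal V.\tag{9}
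$$

At $\tau=0$ we have $V_0F\le3V_0|x|^2+\mu/8$. A trial state of width $V_0^{-1/4}$ has energy at most $C\sqrt{V_0}+\mu/8\le\mu$. Hence $\Xi\ge2$ and $1-p\ge1/2$.

At $\tau=\tau_*$ the potential is at least $\mu+2\Delta$ on the whole island. There are two cases.

- If $\tau_*=r_0$, the first bound in (4) applies to the central cell, and the third shows that no other cell of the island is deep.
- Otherwise $R<2$ and $k=0$. The second bound in (4) gives $F\ge1-u\ge1-\delta/4$.

Comparison with the ideal gas and (6) now give $1-p\le\ln\Xi\le CR^2Te^{-2\beta\Delta}\le1/4$.

Integrating (9), we find $\int_0^{\tau_*}\beta\mathcal V\,d\tau\ge3/(64V_0)$ for each $u$. Integration over $u$ in (8) proves (iii).

***Discussion and conclusions.*** We have proved that the deep eightfold lattice is a compressible insulator throughout (2) and (3). Neither the compressibility bound nor, for $T\le\mu/S$, the bound on the correlation length depends on temperature.

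The lower temperature reflects the quasiperiodic geometry. Tunnelling between neighbouring cells has size $e^{-O(\sqrt{V_0})}$. The irrationality of $\sqrt2$ keeps deep cells a distance of order $R$ apart, which gives $T_-=\ell e^{-cR\sqrt{V_0}}$. At the lowest chemical potentials this is $\ell\exp(-cV_0^{3/4})$, below every fixed power of the tunnelling. The gas is strongly degenerate there: integrating (iii) over $\mu$ gives a density of at least $c/R^3$ for $\mu\ge2C\sqrt{V_0}$, exponentially larger than $T_-$.

Ref. [6] finds an incompressible insulator beyond the BG as $V_0$ increases. Part (iii) excludes such a phase in the thermodynamic limit within our range. A small trap samples few values of $\theta$, whereas a large system contains a positive density of wells on the verge of gaining a particle. The filling of small gaps with increasing size was seen numerically in Ref. [7]. The Mott lobes found there lie at $\mu>V_0$, outside (2).

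The result has two limits. The constants are not optimized, and we do not claim that the theorem reaches $V_0\approx2.5E_r$. We have also not proved that $\rho_s$ vanishes exactly at $T=0$. The Corollary shows that any ground-state superfluid density, and the width of any Mott plateau, is at most of order $\ell e^{-cS}$. Removing this last scale appears to require a multiscale analysis of resonances between islands.

**References**

1. M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).
2. M. Sbroscia *et al.*, Phys. Rev. Lett. **125**, 200604 (2020).
3. J.-C. Yu, S. Bhave, L. Reeve, B. Song and U. Schneider, Nature **633**, 338 (2024).
4. Z. Ou *et al.*, arXiv:2612.33407.
5. R. Gautier, H. Yao and L. Sanchez-Palencia, Phys. Rev. Lett. **126**, 110401 (2021).
6. M. Ciardi, T. Macrì and F. Cinti, Phys. Rev. A **105**, L011301 (2022); arXiv:2109.03215.
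7. Z. Zhu, H. Yao and L. Sanchez-Palencia, Phys. Rev. Lett. **130**, 220402 (2023).
8. M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).
9. X.-H. Tong, T. Kuwahara and Z. Gong, arXiv:2411.10759.
10. R. Seiringer and S. Warzel, arXiv:1512.05282.
11. D. Ueltschi, arXiv:math-ph/0605002; R. Seiringer and D. Ueltschi, arXiv:0904.0050.
12. J. Ginibre, in *Statistical Mechanics and Quantum Field Theory* (Gordon and Breach, 1971); D. M. Ceperley, Rev. Mod. Phys. **67**, 279 (1995).
13. E. Gottlob and U. Schneider, Phys. Rev. B **107**, 144202 (2023).
14. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).
15. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
16. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 1.
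17. F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).
18. A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

## Supplemental material

***Geometry of the potential.*** We prove the three bounds in (4). Write $\|y\|=\mathrm{dist}(y,\pi\mathbb Z)$, so that $\sin^2y\ge4\|y\|^2/\pi^2$. With $y=(x_1\pm x_2)/\sqrt2$ and the corresponding $\theta_i$,

$$
F\ge\frac4{\pi^2}\big(|x|^2+\|y+\theta_i\|^2\big)\ge\frac2{\pi^2}\big(|x|+\|y+\theta_i\|\big)^2\ge\frac2{\pi^2}\|\theta_i\|^2 .
$$

At $\theta=(\pi/2,\pi/2)$,
$$F=1+\sin^2x_1+\sin^2x_2+\cos(\sqrt2x_1)\cos(\sqrt2x_2).$$
If the product is negative, then $\pi/(2\sqrt2)<|x_i|\le\pi/2$ for some $i$. In that case $\sin^2x_i>0.8$ and $|\cos\sqrt2x_i|<0.61$, so $F\ge1$.

Finally, one component of $\theta_z-\theta_{z'}$ equals $\pi n/\sqrt2$ with $n$ an integer and $0<|n|\le2|z-z'|_\infty$. Since $|n^2-2j^2|\ge1$ for all integers $j$, the distance from $n/\sqrt2$ to $\mathbb Z$ is at least $1/(4|n|)$.

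***Tilted path integrals.*** For a bounded function $Y$, let $K_Y=K-\sum_iY(\mathbf r_i)$. Denote its partition function and density at inverse temperature $\beta$ by $Z_Y$ and $\rho_Y$. The next lemma is a time-dependent version of the complex rotations of Ref. [15].

**Lemma 1.** *Split $[0,\beta]$ into finitely many intervals $I_j$. On $I_j$, let $Y_j^0$ be a bounded function and $A_j$ the sum of a smooth vector field and the gradient of a Lipschitz function. Put $Y_j=Y_j^0+|A_j|^2$ and*
$$X=\sum_{j}\sum_i\int_{I_j}\big[A_j(\mathbf r_i)\circ d\mathbf r_i+Y^0_j(\mathbf r_i)\,dt\big],$$
*where the Stratonovich integral of a gradient means the increment of the function. Then*

$$
\int e^X\,d\mathbb Q\le C_{\mathbb Q}\exp\Big(\sum_j|I_j|\int Y_j\,\rho_{Y_j}\Big).\tag{S.1}
$$

*Proof.* By the Feynman–Kac–Itô formula, the left side is $Z^{-1}\mathrm{Tr}(O\,\mathcal U)$, where $\mathcal U$ is the time-ordered product of the $e^{-|I_j|K_j}$. Here $K_j$ is $K_{Y_j^0}$ with $\nabla^2$ replaced by $(\nabla+A_j)^2$. For the gradient part this is a similarity transformation. The form of $K_j$ is sectorial, with real part $K_{Y_j}$.

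Let $E_1^{(j)}\le E_2^{(j)}\le\dots$ be the eigenvalues of $K_{Y_j}$. On the $n$-fold antisymmetric tensor power of the many-body space, the generator induced by $K_j$ has real part at least $\sum_{l\le n}E_l^{(j)}$. The product of the $n$ largest singular values of $\mathcal U$ is therefore at most $\prod_{l\le n}\exp(-\sum_j|I_j|E_l^{(j)})$.

For decreasing nonnegative sequences, domination of all partial products implies domination of the sums [16]. With Hölder's inequality,

$$
\|\mathcal U\|_1\le\sum_l\prod_je^{-|I_j|E_l^{(j)}}\le\prod_jZ_{Y_j}^{|I_j|/\beta}.
$$

Convexity of $\ln Z_Y$ gives $\ln(Z_Y/Z)\le\beta\int Y\rho_Y$, and (S.1) follows. ∎

***Density profiles.*** The following inequality combines Agmon's localization identity [14], Dyson's treatment of a hard core [17], and detailed balance.

**Lemma 2.** *Let $v=V+U-\mu-Y$ and $\rho=\rho_Y$. Let $0\le\eta\le1$ be Lipschitz and vanish outside a square $D$ of side at least $1$ (and at most $L/2$ on the torus). For $\nu\ge0$, and for $M=0$ or $M\ge1$,*

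$$
\int\big(v+M-\nu-Te^{-\beta\nu}\big)\eta^2\rho\le\int|\nabla\eta|^2\rho+C|D|\big(T^2e^{-\beta\nu}+\ell M^2\big).\tag{S.2}
$$

*Proof.* Let $\psi_n$ be the eigenstates of $K_Y$ with definite particle number, $E_n$ their energies and $p_n$ their Gibbs weights. The quadratic form of $K_Y-E_n$ on $\eta(\mathbf r_1)\psi_n$ equals $\|\nabla\eta(\mathbf r_1)\psi_n\|^2$. Multiply this identity by $Np_n$ and sum over $n$. The right side becomes $\int|\nabla\eta|^2\rho$, and the potential energy of particle 1 contributes $\int v\eta^2\rho$. We split the kinetic energy of particle 1 into two halves.

*First half.* If $M=0$ we drop it. Otherwise, cover $D$ by a grid of squares of side $h=(2M\ell)^{-1/2}$. Suppose that a square contains another particle. A function $\chi$ of $\mathbf r_1$ obeying the hard-core condition vanishes within distance $a$ of that particle. Along rays from it, for $a\le r\le\sqrt2h\le1$, Cauchy–Schwarz gives
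$$|\chi(r)|^2\le\ell\int|\partial_r\chi|^2\,r'\,dr'.$$
Integrating over the square yields $\frac12\int|\nabla\chi|^2\ge M\int|\chi|^2$.

At most one particle per square is alone in its square, and there are at most $C|D|M\ell$ squares. This half therefore contributes at least $M\int\eta^2\rho-C|D|\ell M^2$.

*Second half.* We combine it with the energy of the other particles. Let $e_l,\lambda_l$ be the Dirichlet eigenfunctions and eigenvalues of $-\nabla^2/2$ on $D$, and put $G_{nml}=|\langle\psi_m,b(\eta e_l)\psi_n\rangle|^2$. The remaining contribution is

$$
\sum_{n,m,l}p_nG_{nml}\,(\lambda_l+E_m-E_n),\qquad\text{with}\quad\sum_{n,m,l}p_nG_{nml}=\int\eta^2\rho .
$$

Setting $y=\beta(E_n-E_m-\lambda_l-\nu)$, we have

$$
p_n(\lambda_l+E_m-E_n+\nu)=-Tp_me^{-\beta(\lambda_l+\nu)}\,ye^{-y}\ge-Tp_me^{-\beta(\lambda_l+\nu)}.
$$

Bessel's inequality and the commutation relations give $\sum_nG_{nml}\le1+\|b(\eta e_l)\psi_m\|^2$. Also $\sum_le^{-\beta\lambda_l}\le|D|T/2\pi$. The contribution is thus at least

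$$
-\nu\int\eta^2\rho-Te^{-\beta\nu}\Big(\frac{|D|T}{2\pi}+\int\eta^2\rho\Big).
$$

Adding the three contributions gives (S.2). ∎

A first consequence, valid for any $\mu\le V_0$ and $T\le V_0$, is

$$
\int_{\rm cell}\rho_Y\le C\ell\,(V_0+\|Y\|_\infty).\tag{S.3}
$$

To see this, let $n_*$ be the largest mean occupation of a cell. Take $\eta=1$ on that cell and $\eta=0$ outside the surrounding nine cells, with $|\nabla\eta|\le1$. With $\nu=0$ and $M=4(V_0+\|Y\|_\infty)$, (S.2) gives $(M/2-9)n_*\le C\ell M^2$.

For each block with $P_B\neq\emptyset$, define

$$
d_B=d(\cdot,P_B),\qquad\phi_B=(1-d_B/\sigma)_+ .
$$

Then $\phi_B=1$ on $P_B$ and $|\nabla\phi_B|^2\le w/\sigma^2$ almost everywhere. The set $\{d_B\le3\sigma\}$ lies in a square $D_B$ of side $CR$ concentric with $B$.

**Lemma 3.** *Assume (2), $T\le\Delta/2$ and $0\le Y\le(w+\Delta)/2$. Then*

$$
\int_{d_B\le\sigma}\rho_Y\le\varepsilon:=C\ell V_0^3e^{-s}.\tag{S.4}
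$$

*Proof.* Use (S.2) with $M=0$, $\nu=\Delta$ and
$$\eta=\big(e^{-(d_B-\sigma)_+/2}-e^{-\sigma}\big)_+ .$$
This function vanishes for $d_B\ge3\sigma$. By (5), $w>0$ on its support, so there $v\ge w/2+3\Delta/2$. Moreover $Te^{-\beta\Delta}\le\Delta/4$ and $|\nabla\eta|^2\le\frac w2(\eta^2+e^{-2\sigma})$. The terms $\frac w2\eta^2$ cancel, leaving

$$
\frac\Delta4\int\eta^2\rho_Y\le2V_0e^{-2\sigma}\int_{D_B}\rho_Y+CR^2T^2e^{-\beta\Delta}.
$$

Now use (S.3), $R^2\le V_0$ and $\Delta\ge1$, together with $\eta\ge1/2$ on $\{d_B\le\sigma\}$. ∎

***Proof of the Proposition.*** Keeping a fixed fraction of the blocks, we may assume that the squares $D_B$ are disjoint. The function $\Phi_B(t)=\sum_i\phi_B(\mathbf r_i(t))$ is continuous, and it reaches at least $1$ if $B$ is hit.

Let $J$ be the least integer with $2^J\ge\beta\ell V_0^4$, so that $2^J\le2\Theta^4$. Let $\vartheta_j=c_02^{-j/16}$, with $c_0$ fixed by $\sum_{j\ge1}\vartheta_j=1/8$. A hit block has a *witness* of one of the following types.

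- Type $*$: $\int_0^\beta\Phi_B\,dt\ge\beta/2$.
- Type $0$: $\Phi_B$ changes by at least $1/4$ between two multiples of $\beta2^{-J}$.
- Type $j\ge1$: $\Phi_B$ changes by at least $\vartheta_j$ across a dyadic interval of length $\beta2^{-J-j}$.

This is Kolmogorov's chaining argument. If type $*$ fails, $\Phi_B<1/2$ at some time, so its oscillation exceeds $1/2$. If the other types also fail, dyadic expansion of the times bounds the oscillation by $1/4+2\sum_j\vartheta_j=1/2$, a contradiction.

Fix a witness for each block, including its time interval and sign. For all blocks of one type together, apply Markov's inequality and Lemma 1 with the choices below. We call the guaranteed value of $X$ per block the *gain*, and the exponent in (S.1) per block the *cost*.

*Type $*$.* Take $Y^0=\frac\Delta2\sum_B\phi_B$ at all times. The gain is $\beta\Delta/4$. By Lemma 3 and (6), the cost is at most $\beta\Delta\varepsilon\le1$.

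*Type $0$.* During the interval of block $B$, switch on $\pm\frac\sigma2\nabla\phi_B$. The gain is $\sigma/8$. At every time $|A|^2\le w/4\le V_0$, so Lemma 3 applies and the cost is at most $\beta V_0\varepsilon\le1$.

*Type $j\ge1$.* During the interval of block $B$, switch on $\pm\sigma2^{j/4}\nabla\phi_B$. The gain is $c_0\sigma2^{3j/16}$. Now $|A|^2\le4V_02^{j/2}$, and (S.3) bounds the cost by

$$
\beta2^{-J-j}\cdot4V_02^{j/2}\cdot CR^2\ell V_02^{j/2}\le C/V_0\le1 .
$$

If $n$ blocks have a given type, the event that all their witnesses occur thus has measure at most $C_{\mathbb Q}e^{-n(\text{gain}-1)}$.

The measure of an intersection is at most any weighted geometric mean of the measures of its members. Use weights $1/3$ for types $*$ and $0$, and $8\vartheta_j/3$ for type $j\ge1$; these sum to one. The fixed family of witnesses then has measure at most $C_{\mathbb Q}$ times one factor per block. This factor is $e^{-cs}$ for types $*$ and $0$, and $\exp(-cs2^{j/8})$ for type $j\ge1$.

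Summing over the possible witnesses gives, per block,

$$
\big[1+2(2^J+1)^2\big]e^{-cs}+\sum_{j\ge1}2^{J+j+1}e^{-cs2^{j/8}}\le C\Theta^8e^{-cs}\le e^{-cs/2},
$$

where the last step uses (6). ∎

***Area estimator in the trap.*** Let $\mathcal G$ be the union of all islands and all hit blocks. It contains every loop. Consider the connected components $\mathcal C$ of its open $a$-neighbourhood.

The neighbourhoods of distinct islands are disjoint. A component is therefore either the neighbourhood of one island, or is determined by its $n\ge1$ hit blocks, which are connected by steps of length $CR$. Its diameter is at most $C(n+1)R$. At most $C^{n+1}(L/R)^2$ possible components with $n$ hit blocks meet the box. Each occurs with probability at most $e^{-csn}$, by the Proposition.

Loops in different components do not interact. Reversing time on all loops of one component preserves $\mathbb P$ and $\mathcal G$, and changes the sign of their area $\mathcal A_{\mathcal C}$. Cross terms vanish, so

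$$
\langle\mathcal A^2\rangle=\sum_{\mathcal C}\big\langle\mathcal A_{\mathcal C}^2\,\mathbf 1(\mathcal C\text{ occurs})\big\rangle .
$$

Fix $\mathcal C$ and a point $\mathbf r_{\mathcal C}\in\mathcal C$. Choose a smooth $0\le\zeta\le1$, supported in $\mathcal C$ and equal to $1$ near its islands and hit blocks. When $\mathcal C$ occurs, $\mathcal A_{\mathcal C}$ equals the functional $X$ of Lemma 1 for $A=\frac12\zeta\,\hat{\mathbf z}\times(\mathbf r-\mathbf r_{\mathcal C})$.

The component holds at most $C(n+1)^2R^2a^{-2}$ disks. For all real $\lambda$, Lemma 1 then gives
$$\langle e^{\lambda X}\rangle\le\exp\big[C\lambda^2\beta a^{-2}(n+1)^4R^4\big],$$
and hence $\langle X^4\rangle^{1/2}\le C\beta a^{-2}(n+1)^4R^4$. By Cauchy–Schwarz and summation over $\mathcal C$,
$$T\langle\mathcal A^2\rangle\le Ca^{-2}R^2L^2 .$$

Any $N$ hard disks satisfy $\sum_i|\mathbf r_i|^2\ge ca^2N(N-1)$. Thus $\int\rho|\mathbf r|^2\ge ca^2\langle N\rangle^2$ for $\langle N\rangle\ge2$, which completes (ii). ∎

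***Temperatures below $T_-$.*** Part (a) of the Corollary is a variational bound in the spirit of Leggett [18]. Lemma 3 requires no lower bound on $T$, and $s=\sigma$ when $T\le c\mu/S$.

On each island, with centre $\mathbf r^z$, let $\zeta_z=\min\{1,d(\cdot,P)/\sigma\}$, and set $\zeta_z=0$ elsewhere. Writing $r_1$ for the first Cartesian coordinate, define

$$
A=\frac\lambda L\nabla\Big[r_1-\sum_z\zeta_z\,(r_1-r_1^z)\Big].
$$

For closed loops $X=\lambda W_1$. The field vanishes where $d(\cdot,P)>\sigma$. Elsewhere $|A|\le C|\lambda|/L$, because $R\sqrt{V_0}\le C\sigma$. For small $\lambda$, Lemmas 1 and 3 give $\langle e^{\lambda W_1}\rangle\le e^{C\beta\lambda^2\varepsilon}$.

Expanding to second order in $\lambda$, and repeating the argument for $W_2$, we obtain $\rho_s\le C\varepsilon\le\ell e^{-cS}$.

For part (b), let $\Pi_T=TL^{-2}\ln Z$ be the pressure and $\Pi_0$ its zero-temperature limit. The lowest eigenvalue of $K$ is nonpositive, so for $T\le1$

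$$
0\le\Pi_T-\Pi_0\le TL^{-2}\ln\mathrm{Tr}\,e^{-K}\le CT\ell V_0^2 .
$$

The last step integrates (S.3) at unit temperature from chemical potential $-1$, where the ideal gas bounds the pressure by a constant.

Take the constant $c$ of the Corollary sufficiently small compared with that in (3), and choose $T=T_-(\mu+h)$. The hypothesis $\ell e^{-cS}\le h\le1$ then ensures that $T\le1$, that (3) holds on $[\mu-h,\mu+h]$, and that $T\ell V_0^2$ is negligible compared with $h^2/(RV_0)$. Since $\kappa=\partial_\mu^2\Pi_T$, part (iii) and Fatou's lemma give

$$
\liminf_{L\to\infty}\big[\Pi_0(\mu+h)+\Pi_0(\mu-h)-2\Pi_0(\mu)\big]\ge\frac{ch^2}{RV_0}.
$$

By convexity, the bracket is at most $h\,[n_0(\mu+h)-n_0(\mu-h)]$. This proves (b). ∎
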